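\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\title{Kramers' law in general energy landscapes\\ and the limit of the Wasserstein gradient structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fokker--Planck equation on $\R^d$ at low temperature, with no symmetry or nondegeneracy assumption on the potential and no preparation of the data. After an initial layer, solutions follow a finite reaction network for all times, up to an exponentially small error in total variation whose exponent is optimal. We also find the $\Gamma$-limit of the Wasserstein gradient structure, in every dimension and on every exponential time scale.
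\end{abstract}

\section{Introduction}

Kramers \cite{Kr} proposed to compute the rate of a chemical reaction by following a Brownian particle across the barrier between two wells. Peletier, Savar\'e and Veneroni \cite{PSV} turned this into a convergence theorem and asked what becomes of the Wasserstein gradient structure \cite{JKO} in the limit. Herrmann and Niethammer \cite{HN} gave a first answer for an even, nondegenerate double well on the line, for well-prepared data, and on a single time scale. Here we remove these restrictions and determine the size of the error.

We consider probability measures $\rho(t)$ on $\R^d$, $d\ge1$, that solve
\begin{equation}\label{FP}
\partial_t\rho=\nabla\cdot\big(\nabla\rho+\eps^{-1}\rho\nabla H_\eps\big).
\end{equation}
Our $\eps$ is the $\eps^2$ of \cite{HN}. Throughout, the $H_\eps$ are smooth and converge locally uniformly to a continuous function $H$ with $\min H=0$. They are confining in the sense that $H_\eps\ge\underline H$ for a continuous $\underline H$ with $\underline H(x)\to\infty$ as $|x|\to\infty$ and $\int e^{-\underline H/\eps_0}dx<\infty$ for some $\eps_0>0$. The main case is $H_\eps=H$, but tilted and rapidly oscillating potentials are included, since no derivative of $H_\eps$ enters our estimates. We write $\gamma=Z_\eps^{-1}e^{-H_\eps/\eps}$ for the invariant probability measure and for its density.

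Such a landscape may have infinitely many local minima, so we first select the chemical states. Let $\widehat H(x,y)$ be the infimum, over all paths from $x$ to $y$, of the maximum of $H$ along the path. We call $\{x_1,\dots,x_N\}$, $N\ge2$, a \emph{skeleton} if $D_-<D_+$, where
\[
D_-:=\sup_{x\in\R^d}\min_j\big(\widehat H(x,x_j)-H(x)\big),\qquad
D_+:=\min_{j\ne k}\big(\widehat H(x_j,x_k)-H(x_j)\big).
\]
Thus $D_-$ is the largest barrier that is discarded and $D_+$ the smallest one that is kept. If $H$ has more than one well and no local minima near infinity, there are skeletons with $D_-$ arbitrarily small (Lemma \ref{L.skel}).

The well $W_j$ is the component of $\{H<H(x_j)+D_+\}$ that contains $x_j$. The wells are bounded and disjoint. Let $A_j$ be the closed ball of radius $\eps$ around $x_j$. Let $h_j$ minimize $\int|\nabla h|^2d\gamma$ among the functions that equal $1$ on $A_j$ and $0$ on the other $A_k$. We set
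\[
\mu_j:=\gamma(W_j),\qquad \gamma_j:=\mu_j^{-1}\one_{W_j}\gamma,\qquad
\kappa_{jk}:=-\int\nabla h_j\cdot\nabla h_k\,d\gamma\ge0\quad(j\ne k).
\]
All of these depend on $\eps$. The reaction network is
\begin{equation}\label{net}
\dot m_j=\sum_{k\ne j}\kappa_{jk}\Big(\frac{m_k}{\mu_k}-\frac{m_j}{\mu_j}\Big),\qquad m_j(0)=\int h_j\,d\rho^0 .
\end{equation}
Equivalently, $\dot m=mQ_\eps$, where $Q_\eps$ is the Markov generator with jump rates $\kappa_{jk}/\mu_j$.

\begin{thm}\label{T.1}
Fix a skeleton, a compact set $K\subset\R^d$, and $\eta>0$. Then for all sufficiently small $\eps$ and every probability measure $\rho^0$ on $K$, the solution of \eqref{FP} with initial datum $\rho^0$ and the solution of \eqref{net} satisfy
\begin{equation}\label{main}
\sup_{t\ge e^{(D_-+\eta)/\eps}}\Big\|\rho(t)-\sum_{j=1}^Nm_j(t)\gamma_j\Big\|_{\TV}\le e^{-(D_+-D_--\eta)/\eps}.
\end{equation}
\end{thm}

For every pair $0\le D_-<D_+$ there is a potential for which the exponent $D_+-D_-$ cannot be improved (Proposition \ref{P.sharp}). By linearity, \eqref{main} holds for any probability measure $\rho^0$ if $2\rho^0(\R^d\setminus K)$ is added on the right.

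For the potential of \cite{HN} we take the skeleton $\{\pm1\}$, with $D_-=0$ and $D_+=1$. Here $\kappa_{12}^{-1}=\int_{-1+\eps}^{1-\eps}\gamma^{-1}dx$, and Laplace's method gives Kramers' formula
\[
\frac{\kappa_{12}}{\mu_j}=\big(1+o(1)\big)\frac{\sqrt{|H''(0)|H''(1)}}{2\pi\eps}\,e^{-1/\eps}.
\]
We therefore recover \cite[Theorem 1.1]{HN}, now for unprepared data, uniformly in time, and with the optimal error $e^{-(1-o(1))/\eps}$. For Morse potentials on $\R^d$ the capacity asymptotics of \cite{BEGK} lead in the same way to the Eyring--Kramers rates.

Convergence of solutions has been studied extensively since \cite{HN}. Several dimensions and wells are treated in \cite{ET,ST}. Landim, Lee and Seo \cite{LLS} identify the pointwise limit on each metastable time scale for Morse potentials with finitely many critical points. They also admit certain nonreversible drifts, which we do not. Michel and Zworski \cite{MZ} obtain estimates that are uniform in time for prepared data and Morse potentials whose minima, and whose saddles, have equal heights. Their error is exponentially small when the rates are defined spectrally. Berglund \cite{Be} proves a time-uniform approximation with exponentially small error for the trace of a randomly perturbed map on neighbourhoods of its linearly stable fixed points. In comparison, Theorem \ref{T.1} needs no nondegeneracy, describes the full law on all time scales with one network, and has the optimal exponent. Rates of the form $\kappa_{jk}/\mu_j$ are familiar from potential theory \cite{BEGK,Ec} and from milestoning \cite{SNL}.

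The Wasserstein structure is less well understood. Arnrich, Mielke, Peletier, Savar\'e and Veneroni \cite{AMPSV} replaced the Rayleigh principle of \cite{HN} by De Giorgi's functional and computed its $\Gamma$-limit, which was identified as a cosh-type gradient structure in \cite{LMPR}. Peletier and Schlottke \cite{PSo} treated wells of different depth, where the limit is not a gradient system, and tilts are studied in \cite{PSi}. All these results on Kramers' problem concern a nondegenerate double well in one dimension, with a bound on the initial energy. The higher-dimensional $\Gamma$-expansions in \cite{LLM,KS} concern the static Donsker--Varadhan functional. Our second main result, Theorem \ref{T.2}, gives the $\Gamma$-limit of De Giorgi's functional in the generality of Theorem \ref{T.1}, for all tight initial data. It contains an additional term that accounts for the initial layer. To our knowledge it is the first such result for $d\ge2$.

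Section \ref{S.2} describes the gradient structures. Section \ref{S.3} contains the a priori estimates and the proof of Theorem \ref{T.1}. The main difficulty there is that a particle can make exponentially many fast transitions before a slow one, and their errors must not accumulate. In Section \ref{S.4} we pass to the limit in De Giorgi's functional. Unlike \cite{AMPSV}, we rely on the linearity of \eqref{FP}, since we deduce the $\Gamma$-limit from Theorem \ref{T.1}.

\section{Gradient structures and De Giorgi's principle}\label{S.2}

Let $\cE(f,g):=\int\nabla f\cdot\nabla g\,d\gamma$ and $\cE(f):=\cE(f,f)$. Let $L=\gamma^{-1}\nabla\cdot\gamma\nabla$ be the associated self-adjoint operator in $L^2(\gamma)$, and put $P_t=e^{tL}$. Since $\gamma$ is finite, $P_t1=1$. Equation \eqref{FP} reads $\partial_t\rho=L^*\rho$, and its solution is $\rho(t)=\rho^0P_t$.

We begin with the \textbf{Wasserstein structure} of the rescaled equation $\tau_\eps\partial_t\rho=L^*\rho$, where
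\begin{equation}\label{scale}
\liminf_{\eps\to0}\eps\ln(1/\tau_\eps)>D_- .
\end{equation}
By a curve we mean a narrowly continuous map $\rho$ from $[0,T]$ to the probability measures on $\R^d$. The energy is the relative entropy $E_\eps(\rho)=\Ent(\rho|\gamma)$. For a distribution $\nu$ on $(0,T)\times\R^d$, the time-integrated metric tensor is
\[
\|\nu\|_\rho^2:=\inf\Big\{\tau_\eps\int_0^T\!\!\int|v|^2d\rho\,dt\;:\;\nu=-\nabla\cdot(\rho v)\Big\}\in[0,\infty].
\]
Formally, the Rayleigh functional $\frac12\|\nu\|^2_\rho+\int_0^TDE_\eps(\rho)\nu\,dt$ is minimal at $\nu=\tau_\eps^{-1}L^*\rho$. Its value at $\partial_t\rho$ exceeds this minimum by $2I_\eps(\rho)$, where
\[
I_\eps(\rho):=\tfrac14\big\|\partial_t\rho-\tau_\eps^{-1}L^*\rho\big\|_\rho^2 .
\]
This is De Giorgi's functional, normalized as in \cite{DG}. In \cite{HN} the curve is a fixed solution and only $\nu$ varies, whereas here the curve varies as well.

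The \textbf{limit structure} lives on a network in which fast reactions have equilibrated. The matrix $Q_\eps$ is self-adjoint with respect to $\mu$. Each component of $t\mapsto e^{tQ_\eps}\xi$ is therefore a combination of $N$ real exponentials and has at most $N$ intervals of monotonicity. Hence
\begin{equation}\label{BV}
\int_0^\infty\big|\partial_t(e^{tQ_\eps}\xi)_j\big|\,dt\le2N|\xi|_\infty .
\end{equation}

\begin{lem}\label{L.net}
Every sequence $\eps\to0$ has a subsequence along which
\[
e^{tQ_\eps/\tau_\eps}\to\mathsf B\,e^{tQ}\,\mathsf C\qquad\text{for all }t>0.
\]
Here $Q$ is a Markov generator on $n\le N$ states, $\mathsf B$ and $\mathsf C$ are stochastic matrices with $\mathsf C\mathsf B=\mathrm{Id}_n$, and the rows of $\mathsf C$ have disjoint supports.
\end{lem}
\begin{proof}
By \eqref{BV} and Helly's theorem, a subsequence converges for all $t>0$ to a semigroup $p_t$ of stochastic matrices with bounded variation. The matrix $p_{0+}$ is idempotent, so its rows are stationary for it. Let the rows of $\mathsf C$ be the stationary distributions of its closed irreducible classes. Then $p_{0+}=\mathsf B\mathsf C$ with $\mathsf B$ stochastic and $\mathsf C\mathsf B=\mathrm{Id}_n$. We have $p_t=p_tp_{0+}=p_{0+}p_t$ at points of continuity, and hence for all $t>0$ by the semigroup law. Thus $\mathsf Cp_t\mathsf B$ is a stochastic semigroup that tends to $\mathrm{Id}_n$ as $t\to0$. It equals some $e^{tQ}$, and $p_t=\mathsf Be^{tQ}\mathsf C$.
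\end{proof}

If $Q_\eps/\tau_\eps\to Q$, no subsequence is needed and $\mathsf B=\mathsf C=\mathrm{Id}_N$. In general we put, for $a=1,\dots,n$,
\[
\hat h_a:=\sum_jh_j\mathsf B_{ja},\qquad\hat\gamma_a:=\sum_j\mathsf C_{aj}\gamma_j,\qquad U_a:=\bigcup_{j:\,\mathsf C_{aj}>0}W_j .
\]
The sets $U_a$ are disjoint, and $\hat\gamma_a(U_a)=1$. The map $\hat h$ takes values in the simplex $\Delta$ of probability vectors in $\R^n$. Given initial data $\rho^0_\eps$, we pass to a further subsequence along which the law of $\hat h$ under $\rho^0_\eps$ converges to a measure $\Upsilon$ on $\Delta$. With exponentials and logarithms of vectors taken componentwise, define
\begin{gather*}
\cH(z,\phi):=\sum_{a\ne b}z_aQ_{ab}\big(e^{\phi_b-\phi_a}-1\big),\qquad
\cL(z,v):=\sup_{\phi\in\R^n}\big(v\cdot\phi-\cH(z,\phi)\big),\\
I_{\rm in}(\zeta):=\sup_{\phi\in\R^n}\Big(\zeta\cdot\phi-\int_\Delta\ln(\beta\cdot e^\phi)\,d\Upsilon(\beta)\Big).
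\end{gather*}
The limit functional is
\[
I(z):=I_{\rm in}(z(0))+I_0(z),\qquad I_0(z):=\int_0^T\cL(z,\dot z)\,dt,
\]
if $z:[0,T]\to\Delta$ has an absolutely continuous representative, and $I(z):=\infty$ otherwise. It is nonnegative and vanishes exactly when $\dot z=zQ$ and $z(0)=\int\beta\,d\Upsilon$.

If $\Upsilon$ is carried by the vertices of $\Delta$, as happens for well-prepared data, then $I_{\rm in}$ only imposes the initial condition. If instead all mass starts on top of the barrier of a symmetric double well, then $I_{\rm in}(\zeta)=\sum_a\zeta_a\ln(2\zeta_a)$. The mass can then be steered into either well at finite cost.

\section{A priori estimates and reduction to the network}\label{S.3}

\subsection{Preliminaries}

\begin{lem}\label{L.skel}
Suppose that the local minimizers of $H$ form a bounded set, and that $\widehat H(x,y)>\max(H(x),H(y))$ for some $x,y$. Then for every small $D>0$ there is a skeleton with $D_-<D\le D_+$.
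\end{lem}
\begin{proof}
For a finite set $\{x_j\}$, the function $b(x)=\min_j\widehat H(x,x_j)-H(x)$ is continuous. If $b(x)>0$, then $H+b$ is constant on the component of $\{H<H(x)+b(x)\}$ that contains $x$, and the minimum of $H$ on that component is attained at a local minimizer. Hence $\sup b$ is attained. Moreover, if $\sup b\ge D$, the minimum of $H$ on $\{b\ge D\}$ is attained at a local minimizer.

Start with a global minimizer $x_1$ and add such points as long as $\sup b\ge D$. The values $H(x_j)$ do not decrease, so $\widehat H(x_j,x_k)\ge\max(H(x_j),H(x_k))+D$ for $j\neq k$. By uniform continuity on bounded sets the points are uniformly separated, and the procedure stops. If it stops at $N=1$, then $\widehat H(x,y)<\max(H(x),H(y))+D$ for all $x,y$, which is false for small $D$.
\end{proof}

From now on a skeleton is fixed, $\|\cdot\|_p$ is the norm of $L^p(\gamma)$, and
\[
T_\pm:=e^{D_\pm/\eps},\quad\delta:=T_-/T_+,\quad g_j:=e^{-H(x_j)/\eps},\quad A:=\textstyle\bigcup_jA_j,\quad B_j:=B(x_j,2\eps).
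\]
We write $a\lesssim b$ if $a\le e^{o(1/\eps)}b$. The $o$-term may depend on the potentials, the skeleton, and fixed compact sets and constants, but not on functions, times or initial data. Our assumptions imply that $\gamma=e^{-(H+o(1))/\eps}$ locally uniformly. They also imply that for each $M$ there is a ball $K'$ with $\gamma(\R^d\setminus K')\le e^{-M/\eps}$ for small $\eps$.

We use Moser's mean value inequality, see \cite[Section 5.2]{SC}. If $\sup\gamma\le\Lambda\inf\gamma$ on $B=B(x,2r)$, and $z\ge0$ satisfies $\partial_tz\le Lz$ weakly in $(s-4r^2,s]\times B$, then
\[
\sup_{B(x,r)}z(s)\le\frac{C\Lambda^p}{\gamma(B)}\,\sup_{s-4r^2<t\le s}\int_Bz(t)\,d\gamma ,
\]
where $C$ and $p$ depend only on $d$. The dependence on $\Lambda$ is polynomial because $\Lambda$ enters the iteration only through the weighted Sobolev constant. For $x$ in a compact set and $r\in\{\eps,2\eps\}$ we have $\Lambda\lesssim1$. Since $P_t$ is an $L^1$-contraction, we obtain
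\begin{equation}\label{heat}
\sup_{B(x,2\eps)}|P_tf|\lesssim e^{H(x)/\eps}\|f\|_1\qquad(t\ge1).
\end{equation}
If $z\ge0$ is independent of time and $Lz\ge-b$ in $B(x,2r)$ for a constant $b\ge0$, then $z+b(s-t)$ is a subsolution, and so
\begin{equation}\label{ell}
\sup_{B(x,r)}z\lesssim e^{H(x)/\eps}\int_{B(x,2r)}z\,d\gamma+b .
\end{equation}

Let $V$ be the space of $f\in H^1_{\rm loc}(\R^d)$ with $\cE(f)<\infty$. The functions in $V$ that vanish on $A$ form a Hilbert space $V_0$ with scalar product $\cE$. The harmonic extension $\Pi f$ is defined by $f-\Pi f\in V_0$ and $\Pi f\perp V_0$. All comparison principles below follow by testing with positive parts, so no condition at infinity is needed. In particular $0\le h_j\le1$ and $\sum_jh_j=1$.

For $j\ne k$ let $\sigma_{jk}$ be the nonnegative measure $\partial_{\mathbf n}h_k\,\gamma\,dS$ on $\partial A_j$, where $\mathbf n$ points out of $A_j$. Since $h_j\perp V_0$, we may localize near $A$ and integrate by parts. This gives
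\begin{equation}\label{green}
-\cE(h_j,f)=\sum_{k\ne j}\big(\sigma_{kj}(f)-\sigma_{jk}(f)\big)\qquad\text{for } f\in V\cap C^1,\text{ and for }f=h_i .
\end{equation}
Thus $\sigma_{jk}$ has mass $\kappa_{jk}$, and $\kappa_j:=\sum_{k\ne j}\kappa_{jk}=\cE(h_j)$.

\subsection{Elliptic estimates}

The first part of the next lemma is a path argument in the manner of \cite{HKS}. The second uses Stampacchia's truncation method.

\begin{lem}\label{L.poinc}
Let $K'$ be compact.
\begin{enumerate}
\item[(a)] $\int_{K'}f^2d\gamma\lesssim T_-\cE(f)$ for all $f\in V_0$.
\item[(b)] Let $|\xi|\le\one_{K'}$, and let $w_\xi\in V_0$ solve $\cE(w_\xi,f)=\int\xi f\,d\gamma$ for all $f\in V_0$. Then $\sup_{\R^d}|w_\xi|\lesssim T_-$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Fix $\eta>0$. For each $x\in K'$ there is a connected finite union $O$ of open balls that contains $x$ and some $x_j$, and on which $H<H(x)+D_-+\eta$. Since $f=0$ on $A_j$, Poincar\'e's inequality gives $\int_Of^2dx\le C_O\,\eps^{-d}\int_O|\nabla f|^2dx$. Let $B\subset O$ be a ball around $x$ on which $H>H(x)-\eta$. Then $\int_Bf^2d\gamma\lesssim e^{2\eta/\eps}T_-\cE(f)$. Finitely many such balls cover $K'$, and $\eta$ is arbitrary.

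(b) By comparison it suffices to treat $w=w_\xi\ge0$ with $\xi=\one_{K'}$. Let $K''$ be the closed $1$-neighbourhood of $K'$, and let $C_P\lesssim T_-$ be the constant in (a) for $K''$. For $s\ge0$ put $w_s=(w-s)^+$ and $\pi(s)=\gamma(K'\cap\{w>s\})$. Then
\[
\cE(w_s)=\int_{K'}w_s\,d\gamma\le\big(\pi(s)C_P\cE(w_s)\big)^{1/2},\qquad\text{so}\qquad\int_{K''}w_s^2\,d\gamma\le C_P^2\,\pi(s).
\]
It follows that $\pi(s+2C_P)\le\pi(s)/4$. For $s=2C_P\lceil\eps^{-2}\rceil$ the last integral is thus at most $C_P^24^{-1/\eps^2}$. Since $Lw_s\ge-1$ in $\R^d$, \eqref{ell} yields $\sup_{K'}w_s\lesssim1$, and hence $\sup_{K'}w\lesssim T_-$. Testing with $(w-\sup_{K'}w)^+$ extends this bound to $\R^d$.
\end{proof}

\begin{lem}\label{L.wells}
We have $\kappa_j\lesssim g_j/T_+$, $\;g_j\lesssim\mu_j\lesssim T_-g_j$, and $\|h_j-\one_{W_j}\|_1\lesssim\delta g_j$.
\end{lem}
\begin{proof}
Clearly $\mu_j\ge\gamma(A_j)\gtrsim g_j$. Suppose that $y\in W_j$ has $H(y)<H(x_j)-D_-$. Then a path in $\{H<H(x_j)\}$ joins $y$ to the skeleton. It stays in $W_j$ and so ends at $x_j$, which is absurd. Hence $\mu_j\lesssim T_-g_j$.

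For $0<\eta<D_+$ choose $\chi\in C_c^\infty(W_j;[0,1])$ equal to $1$ on the compact set $W_j\cap\{H\le H(x_j)+D_+-\eta\}$. Then
\[
\cE(\chi)+\|\chi-\one_{W_j}\|_2^2\lesssim e^{\eta/\eps}g_j/T_+,\qquad \kappa_j+\cE(h_j-\chi)=\cE(\chi).
\]
As $\eta$ is arbitrary, this bounds $\kappa_j$. Take $K'$ with $\gamma(\R^d\setminus K')\le\delta g_j$. Lemma \ref{L.poinc}(a), applied to $h_j-\chi$, gives $\|h_j-\one_{W_j}\|_2^2\lesssim\delta g_j$. For $w=w_{\one_{K'}}$ we have $\cE((1-2h_j)w,h_j)=0$, and therefore
\[
\int_{K'}h_j(1-h_j)\,d\gamma=\cE\big(w,h_j(1-h_j)\big)=2\int w|\nabla h_j|^2d\gamma\lesssim T_-\kappa_j\lesssim\delta g_j .
\]
We conclude with the identity $|h_j-\one_{W_j}|=(h_j-\one_{W_j})^2+h_j(1-h_j)$.
\end{proof}

The next estimate lets us treat $A_j$ as a point. It is essential that it is linear in the flux arriving from the other wells.

\begin{lem}\label{L.osc}
Let $f\in D(L)\cap C^1$ with $Lf$ locally bounded. Then
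\[
\osc_{A_j}f\lesssim\frac1{g_j}\Big(\|Lf\|_1+\sum_{k\ne j}\sigma_{kj}(|f|)\Big)+\sup_{B_j}|Lf| .
\]
\end{lem}
\begin{proof}
On $B'=B(x_j,4\eps)$ the weighted Poincar\'e inequality holds with constant $\lesssim1$. The function $1-h_j$ is a subsolution in $B'$ and vanishes on $A_j$. Hence \eqref{ell} gives $\sup_{B_j}(1-h_j)\lesssim(\kappa_j/g_j)^{1/2}$, and so $h_j\ge\frac12$ on $B_j$.

Let $\nu$ vanish outside $B_j$, with $|\nu|\le2$ and $\int\nu\,d\gamma=0$. Among the functions in $V$ that vanish on $A\setminus A_j$, let $\psi$ solve $\cE(\psi,\cdot)=\int\nu\,\cdot\,d\gamma$. Let $\bar\psi$ be its $\gamma$-mean over $B'$. Then
\[
\cE(\psi)\le2\int_{B'}|\psi-\bar\psi|\,d\gamma\lesssim\big(g_j\cE(\psi)\big)^{1/2},
\]
so the integral is $\lesssim g_j$, and \eqref{ell} gives $\osc_{B_j}\psi\lesssim1$. If $\psi\ge s>0$ on $B_j$, testing with $\min(\psi^+,s)$ would show that this nonconstant function has zero energy. The same applies to $-\psi$, and hence $S:=\sup_{B_j}|\psi|\lesssim1$.

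By comparison, $|\psi|\le2Sh_j$ in $\R^d$. Thus $|\partial_{\mathbf n}\psi|\le2S\,\partial_{\mathbf n}h_j$ on $\partial A_k$ for $k\ne j$, and Green's formula yields
\[
\int\nu f\,d\gamma=-\int\psi Lf\,d\gamma+\sum_{k\ne j}\int_{\partial A_k}f\,\partial_{\mathbf n}\psi\,\gamma\,dS\le2S\Big(\|Lf\|_1+\sum_{k\ne j}\sigma_{kj}(|f|)\Big).
\]
Now let bars denote $\gamma$-means over $B_j$, and take $\nu=(\varsigma-\bar\varsigma)\one_{B_j}$ with $\varsigma=\sgn(f-\bar f)$. The left side becomes $\int_{B_j}|f-\bar f|\,d\gamma$. It remains to apply \eqref{ell} to $|f-\bar f|$.
\end{proof}

\subsection{Local equilibrium and the initial layer}

\begin{lem}\label{L.loc}
Fix $M>0$. For $f_0\in D(L)$ and $f=P_1f_0$ we have
\[
\Big\|f-\sum_jf(x_j)\one_{W_j}\Big\|_1+\sum_j\Big|\int h_jf\,d\gamma-\mu_jf(x_j)\Big|\lesssim\delta\|f_0\|_1+T_-\|Lf_0\|_1+e^{-M/\eps}\|f_0\|_2 .
\]
\end{lem}
\begin{proof}
By \eqref{heat}, $\sup_{B_j}|f|\lesssim\|f_0\|_1/g_j$ and $\sup_{B_j}|Lf|\lesssim\|Lf_0\|_1/g_j$. In particular $\sigma_{kj}(|f|)\lesssim\|f_0\|_1/T_+$. Comparison and Lemmas \ref{L.wells} and \ref{L.osc} give
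\[
\Big\|\Pi f-\sum_jf(x_j)h_j\Big\|_1\le\sum_j\|h_j\|_1\osc_{A_j}f\lesssim\delta\|f_0\|_1+T_-\|Lf_0\|_1 .
\]
Replacing $h_j$ by $\one_{W_j}$ costs $\lesssim\delta\|f_0\|_1$. With $\xi=\one_{K'}\sgn(f-\Pi f)$, Lemma \ref{L.poinc}(b) yields
\[
\int_{K'}|f-\Pi f|\,d\gamma=\cE(w_\xi,f)=-\int w_\xi Lf\,d\gamma\lesssim T_-\|Lf_0\|_1 .
\]
The integral over $\R^d\setminus K'$ is at most $\gamma(\R^d\setminus K')^{1/2}(\|f\|_2+\sup_A|f|)$, which is $\lesssim e^{-M/\eps}\|f_0\|_2$ for large $K'$. This bounds the first term. The bound on the second follows from it, because $|h_j-\one_{\{j=k\}}|\le1-h_k$ and $|f(x_k)|\int_{W_k}(1-h_k)\,d\gamma\lesssim\delta\|f_0\|_1$.
\end{proof}

For the rest of this section we fix $0<\eta<D_+-D_-$ and put $t_1:=e^{\eta/\eps}T_-$. For a solution with datum supported in $K$ we write
\[
u:=\rho/\gamma,\qquad c_j(t):=u(t,x_j),\qquad\tilde m_j(t):=\int h_j\,d\rho(t),\qquad a(t):=\|\partial_tu(t)\|_1 .
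\]
The function $a$ is nonincreasing. By \eqref{heat} and the symmetry of the heat kernel, for $t\ge1$ we have $u(t)\le e^{C/\eps}$ in $\R^d$ and $u(t)\lesssim1/g_j$ on $A_j$. Hence \eqref{green} gives, for $t>1$,
\begin{equation}\label{flux}
\frac{d\tilde m_j}{dt}=\sum_{k\ne j}\big(\sigma_{kj}(u)-\sigma_{jk}(u)\big),\qquad\Big|\frac{d\tilde m_j}{dt}\Big|\lesssim\frac1{T_+}.
\end{equation}

\begin{lem}\label{L.apriori}
We have $a(t)\lesssim1/t$ for $t\ge2$, and
\begin{equation}\label{loceq}
\Big\|\rho(t)-\sum_j\tilde m_j(t)\gamma_j\Big\|_\TV+\sum_j|\tilde m_j(t)-\mu_jc_j(t)|\lesssim\delta\qquad\text{for }t\ge t_1 .
\end{equation}
\end{lem}
\begin{proof}
We use a variant of Stein's interpolation argument \cite{St}. Suppose that $\|f\|_1\le\alpha$ and $\|f\|_2\le\alpha e^\ell$ with $\ell\ge1$, and let $|\xi|\le1$. The function $F(\zeta)=\int\xi\,P_{e^\zeta}f\,d\gamma$ is holomorphic for $|\mathrm{Im}\,\zeta|<\pi/2$. It is bounded by $\alpha e^\ell$ in this strip and by $\alpha$ on the real axis. The three lines theorem gives $|F(\zeta)|\le\alpha e^{2\ell|\mathrm{Im}\,\zeta|/\pi}$. Cauchy's estimate on circles of radius $1/\ell$ then yields
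\begin{equation}\label{ana}
\|LP_tf\|_1\le2\ell\alpha/t .
\end{equation}
Taking $f=u(1)$, $\alpha=1$ and $\ell=C/\eps$ proves the first claim.

Let $v=\partial_tu$, so that $\|v(s)\|_2\le e^{C/\eps}$ for $s\ge2$. For $t\ge\max(8,T_-)$ we apply \eqref{ana} to $v(t/2)$, with $\alpha=a(t/2)+1/T_+$ and $\ell=(C+D_+)/\eps$. This gives $\|Lv(t-1)\|_1\lesssim\alpha/t$. Next we use Lemma \ref{L.loc} with $f_0=v(t-1)$ and $M=C+D_+$. Since $\int h_jv\,d\gamma$ is controlled by \eqref{flux}, we find
\[
a(t)\lesssim\frac1{T_+}+\Big(\delta+\frac{T_-}t\Big)a(t/2).
\]
Fix an integer $q>D_+/\eta$. For $t\ge2^{-q}t_1$ the bracket is $\lesssim e^{-\eta/\eps}$, so $q$ iterations give $a(t)\lesssim1/T_+$ for $t\ge t_1/2$. Now \eqref{loceq} follows from Lemma \ref{L.loc} with $f_0=u(t-1)$.
\end{proof}

\begin{lem}\label{L.layer}
We have $\sup_{s\le t_1}\sup_{\R^d}|P_sh_j-h_j|\lesssim t_1/T_+$.
\end{lem}
\begin{proof}
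The functions $F_j=(1-t_1L)^{-1}h_j$ are nonnegative, sum to $1$, and satisfy $t_1LF_j=F_j-h_j$. For bounded $\xi$ we have $\int\xi LF_j\,d\gamma=-\cE(h_j,(1-t_1L)^{-1}\xi)$, so \eqref{green} gives $\|LF_j\|_1\le2\kappa_j$. Since $(1-t_1L)(F_j-h_j)=0$ outside $A$, comparison shows that
\[
\Theta:=\max_j\sup_{\R^d}|F_j-h_j|=\max_j\sup_{A_j}(1-F_j).
\]
The $\gamma$-mean of $1-F_j$ over $A_j$ is $\lesssim t_1\kappa_j/g_j$. By Lemma \ref{L.osc}, its oscillation there is $\lesssim\kappa_j/g_j+\Theta/t_1$. Since $t_1\ge e^{\eta/\eps}$, the last term can be absorbed, and $\Theta\lesssim t_1/T_+$. Finally, $|P_sh_j-h_j|\le2\Theta+s\sup|LF_j|\le3\Theta$.
\end{proof}

\subsection{Proof of Theorem \ref{T.1}}

We show that the error is $\lesssim t_1/T_+=e^{\eta/\eps}\delta$ for all $t\ge t_1$. This suffices, as $\eta$ is arbitrary. The rates of $Q_\eps$ are $\lesssim1/T_+$ and $m(0)=\tilde m(0)$, so Lemma \ref{L.layer} gives
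\begin{equation}\label{start}
|\tilde m(t_1)-m(t_1)|\lesssim t_1/T_+ .
\end{equation}

\emph{Step 1: Very large times.} The Dirichlet form of $Q_\eps$ at $\xi\in\R^N$ is $\cE(\sum_j\xi_jh_j)$. By Poincar\'e's inequality on a ball containing $A$, it is at least $e^{-C/\eps}\max_{j,k}|\xi_j-\xi_k|^2$ for some $C\ge D_+$. Hence $Q_\eps$ has spectral gap at least $e^{-C/\eps}$. Lemma \ref{L.wells} shows that $\mu_j\gtrsim g_j$ and $\gamma(\R^d\setminus\bigcup_jW_j)\lesssim\delta$. Therefore
\[
\Big\|\sum_jm_j(t)\gamma_j-\gamma\Big\|_\TV\lesssim\delta\qquad\text{for }t\ge t_2:=e^{(C+1)/\eps}.
\]
Since $\|\rho(t)-\gamma\|_\TV$ is nonincreasing, it remains to treat $t\in[t_1,t_2]$.

\emph{Step 2: Oscillation near the minima.} Let $\omega_j=\osc_{A_j}u$. By \eqref{flux} we have $\sum_k\sigma_{kj}(u)\le a+\kappa_j(c_j+\omega_j)$, and \eqref{heat} gives $\sup_{B_j}|Lu(s)|\lesssim a(s-1)/g_j$. We insert both bounds into Lemma \ref{L.osc} and absorb the term $\omega_j/T_+$. This gives
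\begin{equation}\label{omega}
\omega_j(s)\lesssim\frac{c_j(s)}{T_+}+\frac{a(s-1)}{g_j}.
\end{equation}

\emph{Step 3: Duality.} Fix $t\in[t_1,t_2]$ and $\xi\in\R^N$ with $|\xi|_\infty\le1$. Put $f(s)=e^{(t-s)Q_\eps}\xi$ and
\[
\varphi_j:=\sum_{k\neq j}\kappa_{jk}|f_k-f_j|,\qquad\Sigma:=\sum_j\int_{t_1}^tc_j\varphi_j\,ds,\qquad\Omega:=\sum_j\int_{t_1}^t\omega_j\varphi_j\,ds .
\]
We have $\varphi_j\le2\kappa_j$ and $\int_{t_1}^{t_2}a(s-1)\,ds\lesssim\ln t_2\lesssim1$. So \eqref{omega} implies
\begin{equation}\label{OS}
\Omega\lesssim(\Sigma+1)/T_+ .
\end{equation}
Let $y:[t_1,t]\to\R^N$ be Lipschitz with $|y_k-y_j|\le|f_k-f_j|$ for all $j,k$. From \eqref{flux} and $|\sigma_{jk}(u)-\kappa_{jk}c_j|\le\kappa_{jk}\omega_j$ we obtain
\begin{equation}\label{duh}
\Big|\frac d{ds}(\tilde m\cdot y)-\sum_j\mu_jc_j\,(\dot y+Q_\eps y)_j\Big|\le\sum_j|\tilde m_j-\mu_jc_j|\,|\dot y_j|+\sum_j\omega_j\varphi_j .
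\end{equation}

We first fix $i$ and choose $y_j=|f_j-f_i|$. Then $(\dot y+Q_\eps y)_i=\varphi_i/\mu_i$. For $j\ne i$ and $\varsigma=\sgn(f_j-f_i)$, convexity gives $(Q_\eps y)_j\ge\varsigma(Q_\eps f)_j=-\varsigma\dot f_j$. Hence $(\dot y+Q_\eps y)_j\ge-|\dot f_i|$ for almost all $s$. We integrate \eqref{duh}, use \eqref{BV}, \eqref{loceq} and $0\le\tilde m\cdot y\le2$, and sum over $i$. The result is
\[
\Sigma\le C_N+N\Omega ,
\]
where $C_N$ depends only on $N$. Together with \eqref{OS} this gives $\Omega\lesssim1/T_+$.

We now choose $y=f$. Then \eqref{duh}, \eqref{BV} and \eqref{loceq} give
\[
|\tilde m(t)\cdot\xi-\tilde m(t_1)\cdot f(t_1)|\lesssim\delta .
\]
Since $m(t)\cdot\xi=m(t_1)\cdot f(t_1)$, we infer from \eqref{start} that $|\tilde m(t)-m(t)|\lesssim t_1/T_+$. In view of \eqref{loceq}, this proves the theorem.\qed

\subsection{Optimality of the exponent}

\begin{prop}\label{P.sharp}
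Let $d=1$ and let $x_1<x_2$ be a skeleton with $H(x_1)=H(x_2)=0$. Suppose that $\widehat H(y,x_1)-H(y)=D_-$ for some $y<x_1$, and that $2\eta<D_+-D_-$. Then the left side of \eqref{main} is at least $e^{-(D_+-D_-+o(1))/\eps}$ for one of the Dirac masses at $y$ and $x_1$.
\end{prop}

This applies to the potential of \cite{HN} and its positive multiples, with $y=-2$. For $D_->0$ it applies to three global minima $y<x_1<x_2$ separated by single barriers of heights $D_-$ and $D_+$.

\begin{proof}
Since $h_2=0$ on $(-\infty,x_1]$, the two data give the same solution of \eqref{net}. It therefore suffices to find $t\ge t_1$ with $P_th_2(x_1)-P_th_2(y)\gtrsim\delta$. Let
\[
F:=(1-T_+L)^{-1}h_2=\frac1{T_+}\int_0^\infty e^{-t/T_+}P_th_2\,dt .
\]
As $\kappa_{12}^{-1}=\int_{x_1+\eps}^{x_2-\eps}\gamma^{-1}dx$, both rates of $Q_\eps$ are $e^{o(1/\eps)}/T_+$. Theorem \ref{T.1}, used for $t\in[T_+,2T_+]$, then gives $F\gtrsim1$ on $[y-1,y]$. On $(-\infty,x_1]$ we have $T_+(\gamma F')'=\gamma F$, and $\gamma F'$ is integrable. Hence
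\[
T_+\gamma(x)F'(x)=\int_{-\infty}^xF\,d\gamma\gtrsim e^{-H(y)/\eps}\qquad(y\le x\le x_1).
\]
Integration gives $F(x_1)-F(y)\gtrsim\delta$. By Lemma \ref{L.layer}, the times $t\le t_1$ contribute $\lesssim(t_1/T_+)^2=e^{2\eta/\eps}\delta^2$ to this difference, which is exponentially smaller than $\delta$.
\end{proof}

\section{Passing to the limit in De Giorgi's principle}\label{S.4}

For curves $\rho_\eps$ and a measurable $z:[0,T]\to\Delta$ we write $\rho_\eps\to z$ if
\begin{equation}\label{conv}
\int_0^T\Big\|\rho_\eps(t)-\sum_az_a(t)\hat\gamma_a\Big\|_\TV\,dt\to0 .
\end{equation}

\begin{thm}\label{T.2}
Let $\tau_\eps$ satisfy \eqref{scale}, let $(\rho^0_\eps)$ be tight, and choose a subsequence as in Section \ref{S.2}. For curves with $\rho_\eps(0)=\rho^0_\eps$ the following hold.
\begin{enumerate}
\item[(i)] If $I_\eps(\rho_\eps)$ is bounded, a further subsequence converges to an absolutely continuous $z$.
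\item[(ii)] If $\rho_\eps\to z$, then $\liminf I_\eps(\rho_\eps)\ge I(z)$.
\item[(iii)] If $I(z)<\infty$, there are curves $\rho_\eps\to z$ with $I_\eps(\rho_\eps)\to I(z)$.
\end{enumerate}
\end{thm}

Under the hypotheses of Lemma \ref{L.skel}, this covers every time scale with $\liminf\eps\ln(1/\tau_\eps)>0$. The theorem follows from Lemmas \ref{L.comp}--\ref{L.rec}. The use of nonlinear semigroups and of entropy on path space goes back to \cite{DG,FK}. For the link between convergence of laws and $\Gamma$-convergence of entropies see \cite{Ma}.

Put $S_t=P_{t/\tau_\eps}$ and $\hat\gamma(G)=(\int G\,d\hat\gamma_a)_a$. Theorem \ref{T.1} and Lemmas \ref{L.net} and \ref{L.wells} show that, for each $t>0$,
\begin{equation}\label{kernel}
\sup_{|G|\le1}\big|S_tG-\hat h\cdot e^{tQ}\hat\gamma(G)\big|\to0\ \text{ locally uniformly},\qquad\int\hat h_a\,d\hat\gamma_a\to1 .
\end{equation}
If $I_\eps(\rho)<\infty$, let $v$ be the optimal vector field in its definition, and put $I_\eps[s,t]=\frac{\tau_\eps}4\int_s^t\int|v|^2d\rho\,dr$. The next two inequalities are essentially contained in \cite{DG}. We include a proof that needs no growth condition.

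\begin{lem}\label{L.DG}
\begin{enumerate}
\item[(a)] If $I_\eps(\rho)<\infty$, $0\le s<t\le T$, and $\Phi$ is bounded and Borel, then
\[
\int\Phi\,d\rho(t)-\int\ln S_{t-s}e^\Phi\,d\rho(s)\le I_\eps[s,t].
\]
\item[(b)] Let $\rho$ be the curve of marginals of a law $\mathbb Q$ on $C([0,T];\R^d)$. Let $\mathbb P$ be the law of the diffusion $X$ with semigroup $S_t$ started from $\rho(0)$. Then $I_\eps(\rho)\le\Ent(\mathbb Q|\mathbb P)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\mathcal N\Psi=\partial_t\Psi+\tau_\eps^{-1}(L\Psi+|\nabla\Psi|^2)=e^{-\Psi}(\partial_t+\tau_\eps^{-1}L)e^\Psi$.

(a) Let $\Psi$ be smooth and equal to a constant for large $|x|$. Testing the equation for $\rho$ and using Young's inequality gives
\[
\int\Psi(t)\,d\rho(t)-\int\Psi(s)\,d\rho(s)-\int_s^t\!\!\int\mathcal N\Psi\,d\rho\,dr\le I_\eps[s,t].
\]
Suppose first that $e^\Phi=c-F$ with $F\in C_c^\infty$ and $0\le F<c$. Let $S^R$ be the semigroup with zero boundary values on a large ball $B(0,R)$. Let $\theta$ be smooth, convex and zero near $0$, with $0\le\theta(y)\le y$ for $y\geq0$. Then $\Psi(r)=\ln(c-\theta(S^R_{t-r}F))$ is admissible, and $\mathcal N\Psi\le0$. The claim follows as $\theta$ tends to the identity and $R\to\infty$. A general $\Phi$ is reached by bounded convergence almost everywhere with respect to $\rho(t)+dx$.

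(b) For $\Psi\in C_c^\infty((0,T)\times\R^d)$, It\^o's formula shows that $\exp(-\int_0^T\mathcal N\Psi(t,X_t)\,dt)$ has $\mathbb P$-mean one. The entropy inequality gives
\[
\langle\partial_t\rho-\tau_\eps^{-1}L^*\rho,\Psi\rangle\le\Ent(\mathbb Q|\mathbb P)+\tau_\eps^{-1}\int_0^T\!\!\int|\nabla\Psi|^2d\rho\,dt .
\]
We optimize over multiples of $\Psi$ and apply the Riesz representation theorem.
\end{proof}

We write $z^\eps_a(t)=\rho_\eps(t,U_a)$ and $U=\bigcup_aU_a$.

\begin{lem}[Compactness]\label{L.comp}
Suppose that $\limsup I_\eps(\rho_\eps)\le C_0$. Along a subsequence, $\rho_\eps\to z$ and $z^\eps(t)\to z(t)$ for every $t\in(0,T]$. The limit is absolutely continuous, with a modulus of continuity that depends only on $C_0$ and $Q$.
\end{lem}
\begin{proof}
Let $\chi=1-\sum_a\hat h_a\one_{U_a}$, which takes values in $[0,1]$. By \eqref{kernel}, $S_te^{\lambda\chi}\to1$ locally uniformly for all $t,\lambda>0$. Lemma \ref{L.DG}(a) with $s=0$ and tightness give $\limsup\int\chi\,d\rho_\eps(t)\le C_0/\lambda$. So $\int\chi\,d\rho_\eps(t)\to0$ for every $t>0$. Thus $\rho_\eps(t)$ concentrates on the bounded set $U$, and on $U_a$ the vector $\hat h$ tends to the $a$-th vertex of $\Delta$ in $\rho_\eps(t)$-measure.

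Take $\Phi=\sum_a\phi_a\one_{U_a}$ in Lemma \ref{L.DG}(a). For fixed $0<s<t$ and $\phi\in\R^n$, \eqref{kernel} now yields
\begin{align}
z^\eps(t)\cdot\phi-z^\eps(s)\cdot\ln\big(e^{(t-s)Q}e^\phi\big)&\le I_\eps[s,t]+o(1),\label{two}\\
z^\eps(s)\cdot\phi-\int\ln\big(\beta\cdot e^{sQ}e^\phi\big)\,d\Upsilon(\beta)&\le I_\eps[0,s]+o(1).\label{zero}
\end{align}
Let $q=\max_a|Q_{aa}|$. For $\phi\in\{\pm\lambda\}^n$ we have $\ln(e^{rQ}e^\phi)_a\le\phi_a+rqe^{2\lambda}$. For finitely many disjoint intervals $(s_i,t_i)$ with $s_i>0$ and total length $r$, \eqref{two} therefore gives
\[
\limsup_{\eps\to0}\sum_i|z^\eps(t_i)-z^\eps(s_i)|_1\le\inf_{\lambda>0}\frac{C_0+rqe^{2\lambda}}\lambda .
\]
The right side tends to zero with $r$. A subsequence that converges at all rational times thus converges at all $t>0$. Its limit extends to an absolutely continuous $z:[0,T]\to\Delta$ with the asserted modulus.

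Finally let $|\xi|\le1$, $0<\lambda\le\frac12$, $0<r<T$, and $\Xi=\xi-\sum_a\hat\gamma_a(\xi)\one_{U_a}$. Then $|\Xi|\le2$ and $\hat\gamma(\Xi)=0$. By \eqref{kernel}, $\ln S_re^{\lambda\Xi}\le4\lambda^2+o(1)$ on $U$, uniformly in $\xi$. We apply Lemma \ref{L.DG}(a) on $[t-r,t]$ and take the supremum over $\xi$:
\[
\lambda\Big\|\rho_\eps(t)-\sum_az_a^\eps(t)\hat\gamma_a\Big\|_\TV\le I_\eps[t-r,t]+4\lambda^2+\rho_\eps(t-r,\R^d\setminus U)+o(1).
\]
Integrating over $t\in(r,T)$, we see that the upper limit of the integral in \eqref{conv} is at most $2r+rC_0/\lambda+4\lambda T$. We let $r\to0$ and then $\lambda\to0$.
\end{proof}

\begin{lem}[Lower bound]\label{L.inf}
If $\rho_\eps\to z$, then $\liminf I_\eps(\rho_\eps)\ge I(z)$.
\end{lem}
\begin{proof}
We may assume that $I_\eps(\rho_\eps)$ has a finite limit and that the conclusions of Lemma \ref{L.comp} hold. Let $\phi^0\in\R^n$, $\phi\in C([0,T];\R^n)$, and $0<s=s_0<\dots<s_l=T$. We add \eqref{zero} for $\phi^0$ and \eqref{two} for $\phi(s_i)$ on each $[s_{i-1},s_i]$, and let $\eps\to0$. Next we refine the partition, using
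\[
z\cdot\ln(e^{rQ}e^\phi)=z\cdot\phi+r\cH(z,\phi)+O(r^2),
\]
and then we let $s\to0$. This gives
\[
\lim I_\eps(\rho_\eps)\ge z(0)\cdot\phi^0-\int\ln(\beta\cdot e^{\phi^0})\,d\Upsilon+\int_0^T\big(\dot z\cdot\phi-\cH(z,\phi)\big)\,dt .
\]
By dominated convergence this extends to bounded measurable $\phi$. We choose $\phi(t)$ optimally among the first $k$ terms of a dense sequence in $\R^n$ that starts with $0$, and let $k\to\infty$. Taking the supremum over $\phi^0$ completes the proof.
\end{proof}

\begin{lem}[Recovery sequence]\label{L.rec}
Let $I(z)<\infty$, and let $\mathbb P_\eps$ be the law of $X$ started from $\rho_\eps^0$. There are laws $\mathbb Q_\eps$ whose marginals satisfy $\rho_\eps(0)=\rho^0_\eps$ and $\rho_\eps\to z$, and for which
\[
\limsup I_\eps(\rho_\eps)\le\limsup\Ent(\mathbb Q_\eps|\mathbb P_\eps)\le I(z).
\]
\end{lem}
\begin{proof}
Fix $l\in\mathbb N$, and put $s_i=iT/l$ and $\mathbf z=(z(s_1),\dots,z(s_l))$. Let $Y$ be the Markov chain with generator $Q$. For $\phi=(\phi^1,\dots,\phi^l)\in(\R^n)^l$ define
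\[
\psi_a(t):=\ln\mathbb E\Big[\exp\sum_{i\ge1:\,s_i\ge t}\phi^i_{Y(s_i)}\;\Big|\;Y(t)=a\Big],\qquad\cG(\phi):=\int\ln\big(\beta\cdot e^{\psi(0)}\big)\,d\Upsilon(\beta).
\]
Between the nodes we have $z\cdot\dot\psi=-\cH(z,\psi)$, and at $s_i$ the function $\psi$ jumps by $-\phi^i$. Hence
\[
I_0(z)\ge\int_0^T\big(\dot z\cdot\psi-\cH(z,\psi)\big)\,dt=\mathbf z\cdot\phi-z(0)\cdot\psi(0).
\]
By the definition of $I_{\rm in}$, it follows that $\mathbf z\cdot\phi-\cG(\phi)\le I(z)$ for all $\phi$.

Let $\phi_*$ maximize $\mathbf z\cdot\phi-\cG(\phi)-|\phi|^2/(2l)$. Then $\nabla\cG(\phi_*)=\mathbf z-\phi_*/l$, and comparison with $\phi=0$ gives $|\phi_*|^2\le2lI(z)$. Therefore
\begin{equation}\label{pen}
|\nabla\cG(\phi_*)-\mathbf z|^2\le2I(z)/l,\qquad\phi_*\cdot\nabla\cG(\phi_*)-\cG(\phi_*)\le I(z).
\end{equation}

We lift this tilt to the diffusion by setting
\[
F_\phi:=\exp\sum_{i,a}\phi^i_a\one_{U_a}(X_{s_i}),\qquad \cG_\eps(\phi):=\int\ln\mathbb E_xF_\phi\,d\rho^0_\eps(x),\qquad\mathbb Q^l_\eps:=\frac{F_{\phi_*}}{\mathbb E_{X_0}F_{\phi_*}}\,\mathbb P_\eps .
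\]
The initial law of $\mathbb Q^l_\eps$ is $\rho^0_\eps$. The Markov property and $l$ applications of \eqref{kernel} show that $\mathbb E_xF_\phi-\hat h(x)\cdot e^{\psi(0)}\to0$ locally uniformly. Thus $\cG_\eps\to\cG$ pointwise. These functions are convex and differentiable, so their gradients converge too. Consequently
\begin{align*}
\big(\mathbb Q^l_\eps(X_{s_i}\in U_a)\big)_{i,a}&=\nabla\cG_\eps(\phi_*)\to\nabla\cG(\phi_*),\\
\Ent(\mathbb Q_\eps^l|\mathbb P_\eps)&=\phi_*\cdot\nabla\cG_\eps(\phi_*)-\cG_\eps(\phi_*)\to\phi_*\cdot\nabla\cG(\phi_*)-\cG(\phi_*)\le I(z).
\end{align*}
By Lemma \ref{L.DG}(b), Lemma \ref{L.comp} applies to the marginals of $\mathbb Q_\eps^l$ with $C_0=I(z)$. Their limit points have a modulus of continuity independent of $l$, and by \eqref{pen} they are within $(2I(z)/l)^{1/2}$ of $z$ at the nodes. They therefore tend to $z$ uniformly as $l\to\infty$. We take $\mathbb Q_\eps=\mathbb Q_\eps^{l(\eps)}$ with $l(\eps)\to\infty$ sufficiently slowly.
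\end{proof}

When the wells have comparable weights, energy and dissipation converge separately, as in the one-dimensional theorem of \cite{AMPSV}. Define
\[
\cD_\eps(\rho):=\tfrac12\|\partial_t\rho\|_\rho^2+\tfrac12\|\tau_\eps^{-1}L^*\rho\|^2_\rho,\qquad
\cD(z):=\int_0^T\big(\cL(z,\dot z)+\cL(z,-\dot z)\big)\,dt ,
\]
with $\cD(z)=\infty$ if $z$ is not absolutely continuous.

\begin{cor}
Assume \eqref{scale}, $\mu_j\to\pi_j>0$ and $\kappa_{jk}/\tau_\eps\to k_{jk}<\infty$. Put $E(z)=\sum_jz_j\ln(z_j/\pi_j)$. If $\rho_\eps\to z$ and $(\rho_\eps(0))$ is tight, then $\liminf\cD_\eps(\rho_\eps)\ge\cD(z)$. If $\cD(z)<\infty$, there are curves $\rho_\eps\to z$ with $\cD_\eps(\rho_\eps)\to\cD(z)$ and $E_\eps(\rho_\eps(t))\to E(z(t))$ for $t\in\{0,T\}$.
\end{cor}
\begin{proof}
Let a check denote time reversal. The parallelogram law gives $\cD_\eps(\rho)=I_\eps(\rho)+I_\eps(\check\rho)$, and likewise $\cD(z)=I_0(z)+I_0(\check z)$. If $\cD_\eps(\rho_\eps)$ is bounded, then $(\rho_\eps(T))$ is tight by Lemma \ref{L.comp}. The lower bound thus follows from Lemma \ref{L.inf}, applied to $\rho_\eps$ and $\check\rho_\eps$, because $I_{\rm in}\ge0$.

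For the second claim take $\rho_\eps^0=\sum_jz_j(0)\gamma_j$. Then $I_{\rm in}(z(0))=0$ and $E_\eps(\rho_\eps^0)\to E(z(0))$. Let $\mathbb Q_\eps$ and $\rho_\eps$ be as in Lemma \ref{L.rec}. The stationary diffusion is reversible, so the chain rule for relative entropy and Lemma \ref{L.DG}(b) give
\[
I_\eps(\check\rho_\eps)+E_\eps(\rho_\eps(T))\le\Ent(\mathbb Q_\eps|\mathbb P_\eps)+E_\eps(\rho^0_\eps)\le I_0(z)+E(z(0))+o(1).
\]
By Lemma \ref{L.inf} and Jensen's inequality, the lower limits of the two terms on the left are at least $I_0(\check z)$ and $E(z(T))$. Hence $I_0(\check z)+E(z(T))\le I_0(z)+E(z(0))$. Exchanging $z$ and $\check z$ shows that this is an equality. Both terms on the left therefore converge, and $I_\eps(\rho_\eps)\to I_0(z)$ by Theorem \ref{T.2}.
\end{proof}

For positive $z$, the integrand of $\cD$ equals $R(z,\dot z)+R^*(z,-DE(z))$, where $R$ is the Legendre dual of
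\[
R^*(z,\xi)=\sum_{j<k}4k_{jk}\sqrt{\frac{z_jz_k}{\pi_j\pi_k}}\,\Big(\cosh\frac{\xi_j-\xi_k}2-1\Big).
\]
This follows by substituting $\phi=\frac12(\xi+\ln(z/\pi))$ in the definition of $\cL$, as in \cite{MPR}. The cosh structure of \cite{LMPR} is thus the limit of the Wasserstein structure in every dimension, whatever the shape of the wells and of the passes between them.

\end{document}
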